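\documentclass[12pt,reqno]{article}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bE{\mathbb E}\def\bP{\mathbb P}
\def\cL{\mathcal L}\def\cE{\mathcal E}\def\cF{\mathscr F}
\def\ee{\mathrm e}\def\eps{\varepsilon}

\begin{document}
\title{The mean local skew in gradient clock synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a network of diameter $D$ with adversarial clock drifts and message delays, the best possible bound on the largest offset between neighboring clocks is known to be of order $\log D$. We determine how small the offset can be kept on average over the edges. Our main result is a deterministic algorithm whose root-mean-square offset is $O(\sqrt{\log n})$ at all times, on every connected graph with $n$ nodes. It uses the usual two clock speeds and selects between them by solving a double obstacle problem. We also prove that the mean offset of any algorithm can be forced to be of order $\sqrt{\log n}$ on paths and grids. This lower bound comes from the martingale of dyadic slopes of the clock values. More generally, the optimal $L^p$-mean of the offsets on a grid of fixed dimension has the order $\sqrt{\min\{p,\log n\}\log n}$, uniformly in $p\in[1,\infty]$.
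\end{abstract}

\smallskip
\noindent\textbf{MSC2020 subject classifications:} 68W15, 68Q17, 60G42, 49J40

\section{Introduction}

The nodes of a network cannot agree exactly on the time, because their clocks drift and their messages suffer unknown delays. The offset between two nodes at distance $D$ can be forced to be of order $D$; see Lundelius and Lynch~\cite{LL} for the underlying shifting argument and Biaz and Welch~\cite{BW} for general graphs. Fan and Lynch~\cite{FL} discovered that not even the offset between \emph{neighbors}, called the local skew, can be bounded independently of the diameter $D$. Its optimal order, $\log D$, was found by Lenzen, Locher, and Wattenhofer~\cite{LLW}. Their result has since been extended to heterogeneous, dynamic, and faulty networks~\cite{KO,KLLO,BLR}, and Lenzen~\cite{Len} recently obtained smaller bounds when the measurement errors vary slowly.

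All these results concern the worst edge. Here we keep the fully adversarial model and consider all edges together. If $L_v(t)$ is the time displayed by node $v$ and $E$ is the set of edges, we ask how small an algorithm can keep
\begin{equation}\label{intro eq}
\Big(\frac1{|E|}\sum_{vw\in E}|L_v(t)-L_w(t)|^p\Big)^{1/p}
\end{equation}
at all times and in all executions. The classical local skew corresponds to $p=\infty$.

There are two reasons for studying finite $p$. First, the average error between neighbors is a quantity by which protocols are compared in experiments; see, e.g., Sommer and Wattenhofer~\cite{SW}. Second, the lower bounds in~\cite{FL,LLW} pass to shorter and shorter subpaths and end with a single bad edge. They do not tell us whether the logarithm is felt throughout the network. To our knowledge, even on a path the best available bounds for $p=1$ and $p=2$ were $\Omega(1)$, which follows from~\cite{BW}, and $O(\log D)$, which follows from~\cite{LLW}. We show that neither is sharp.

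Our main result, Theorem~\ref{main thm}, states that \eqref{intro eq} with $p=2$ can be kept below $C\sqrt{\log n}$ on every connected graph with $n$ nodes. Theorem~\ref{lower thm} shows that this order is optimal, already for $p=1$ and on a path. Both are stated in Section~\ref{results section}.

The lower bound is proved in Section~\ref{martingale section}. It explains the square root. An adversary can add a constant to the slope of the clock values at each of $\log D$ spatial scales. On the worst edge these contributions have equal signs. On a random edge they are martingale differences, and the algorithm cannot make them cancel.

In Section~\ref{algorithm section}, we describe the algorithm. As in~\cite{LLW,KO}, each node runs either fast or slow, but the rule for choosing the speed is different. It is designed to decrease the least Dirichlet energy among all functions within distance $r$ of the clock values, for all $r$ simultaneously. Because of measurement errors, some nodes choose the wrong speed. In Section~\ref{general section}, we bound their effect at scale $r$ by the volume growth of the graph at that scale, and summing over the scales gives Theorem~\ref{main thm}.

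Section~\ref{moments section} treats larger values of $p$ for a class of graphs that contains grids and planar graphs. On grids, this determines the optimal order of \eqref{intro eq} for every $p$.

\section{The mean local skew: definition and main results}\label{results section}

Let $G=(V,E)$ be a connected graph with $n\ge2$ nodes, graph distance $d$, and diameter $D$. We write $d_a:=d(a,\cdot)$ and $d_U:=\min_{a\in U}d_a$, and $B(a,r)$ denotes a closed ball. We fix constants $0<\rho<\mu$ and put
$$\beta:=(1+\rho)(1+\mu).$$

We use the standard model~\cite{LLW,BLR}. Each node $v$ has a \emph{hardware clock} $H_v$, which is an absolutely continuous function with $H_v(0)=0$ and $1\le H_v'\le1+\rho$. Neighbors exchange messages, whose delays lie in $[0,1]$. The rates and the delays are chosen by an adversary, and such a choice is called an \emph{execution}. The \emph{history} of a node consists of its current hardware time and the messages it has received, with their hardware times of arrival. An \emph{algorithm} determines from this history which messages $v$ sends (finitely many in bounded time) and the value of its \emph{logical clock} $L_v$. It may depend on $G$, and message sizes and local computations are not restricted. We require that $L_v(0)=0$ and that, in every execution,
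\begin{equation}\label{rate eq}
t-s\le L_v(t)-L_v(s)\le\beta(t-s)\qquad\text{for $0\le s\le t$.}
\end{equation}

\begin{definition}
Let $\pi$ be a probability vector on $E$, known to the algorithm. For $1\le p<\infty$, the \emph{$L^p$-mean local skew} is
$$\cL_p(t):=\Big(\sum_{vw\in E}\pi_{vw}|L_v(t)-L_w(t)|^p\Big)^{1/p}.$$
We also put $\cL_\infty(t):=\max_{vw\in E}|L_v(t)-L_w(t)|$.
\end{definition}

Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $\rho$ and $\mu$. Here is our main result.

\begin{theorem}\label{main thm}
For every $G$ and $\pi$ there is an algorithm such that, in every execution and for all $t\ge0$,
$$\cL_2(t)\le C\sqrt{\log n}\qquad\text{and}\qquad\max_{v,w\in V}|L_v(t)-L_w(t)|\le12\beta D.$$
If $2\rho\le\mu\le1$, then $C$ is an absolute constant.
\end{theorem}

The second bound has the optimal order by~\cite{BW}. To state our converse to the first bound, let $h:V\to\bZ$ satisfy $|h(v)-h(w)|\le1$ for all $vw\in E$. A path $(v_0,\dots,v_N)$ is called \emph{ascending} if $h(v_j)=j$ for all $j$.

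\begin{theorem}\label{lower thm}
Let $h$ be as above and $N\ge2$. For every algorithm, there are a time $T$ and a random execution such that, for all ascending paths $(v_0,\dots,v_N)$ and all $p\in[1,\infty)$,
$$\bE\Big[\frac1N\sum_{j=0}^{N-1}|L_{v_{j+1}}(T)-L_{v_j}(T)|^p\Big]^{1/p}\ge c\sqrt{\min\{p,\log N\}\log N}.$$
\end{theorem}

Taking $h=d_{v_0}$ for an endpoint $v_0$ of a geodesic of length $D$, we see that on every graph with $D\ge2$ there are weights $\pi$ for which no algorithm can keep $\cL_1$ below $c\sqrt{\log D}$. This bound is attained under the following geometric condition.

\begin{definition}\label{cover def}
We say that $G$ has \emph{covering constant} $M\ge1$ if, for each $r>0$, the set $V$ can be covered by sets of diameter at most $r/3$ in such a way that each ball of radius $r/M$ meets at most $M$ of them.
\end{definition}

\begin{example}\label{grid ex}
The grid $\{0,\dots,N\}^k$ has covering constant $3^k$, as one sees by cutting it into cubes with $\lfloor r/(3k)\rfloor+1$ points per side. In general, Definition~\ref{cover def} is a quantitative form of finite Assouad--Nagata dimension~\cite{LS}. It holds with a uniform constant for all graphs that exclude a fixed minor, and in particular for planar graphs; see~\cite{KPR,OR}.
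\end{example}

\begin{theorem}\label{moment thm}
Suppose that $G$ has covering constant $M$, and let $\Lambda:=1+\log D$. There is a constant $C=C(\rho,\mu,M)$ such that the following hold for every $\pi$.
\begin{enumerate}
\item[\rm(a)] For each $p\in[1,\Lambda]$, there is an algorithm with $\cL_p(t)\le C\sqrt{p\Lambda}$ in all executions and for all $t$.
\item[\rm(b)] There is an algorithm with $\cL_\infty(t)\le C\log n$ in all executions and for all $t$.
\item[\rm(c)] If $G$ is a path and $\pi$ is uniform, then one algorithm satisfies {\rm(b)} and, for all $p\in[1,\Lambda]$, also {\rm(a)}.
\end{enumerate}
\end{theorem}

Part (b) is contained in~\cite{LLW}. We include it because of (c).

\begin{corollary}\label{grid cor}
Let $G$ be the grid $\{0,\dots,N\}^k$ with $N\ge2$, and let $\pi$ be uniform. Then, for $1\le p\le\infty$,
$$\inf_{\text{\rm algorithms}}\ \sup_{\text{\rm executions}}\ \sup_{t\ge0}\ \cL_p(t)\asymp\sqrt{\min\{p,\log n\}\log n},$$
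where the implied constants depend only on $\rho$, $\mu$, and $k$.
\end{corollary}

\begin{proof}
The quantities $\log n$, $\log N$, and $\Lambda$ are comparable. Hence the upper bound follows from Theorem~\ref{moment thm} and Example~\ref{grid ex}. For the lower bound, let $h$ be the first coordinate. The edges in the first direction form a fraction $1/k$ of all edges and can be partitioned into ascending paths. Averaging over these paths in Theorem~\ref{lower thm} gives the claim for $p<\infty$. For $p=\infty$, use $\cL_\infty\ge\cL_{\log n}$.
\end{proof}

\begin{remark}
Three questions are not settled here. We do not know whether $\log n$ can be replaced by $\log D$ in Theorem~\ref{main thm} for all graphs. Except on paths, we do not show that one algorithm is optimal for $p=2$ and $p=\infty$ at once. Finally, we have not determined the optimal dependence on $\mu/\rho$, which is known for $p=\infty$ \cite{LLW}.
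\end{remark}

\section{The martingale of slopes and the lower bound}\label{martingale section}

The slopes of a function over the nested dyadic intervals containing a random point form a martingale, whose differences are given by the Faber--Schauder coefficients. Han and Schied~\cite[Proposition~3.1]{HS} use this classical correspondence to estimate sums of $p^{\rm th}$ powers of increments of an arbitrary continuous function. We apply it to $j\mapsto L_{v_j}(T)$. The adversary cannot prescribe the Faber--Schauder coefficients of this function, but we will see that it can bias them at many scales, and that this suffices. Each single step is a shifting argument as in~\cite{LL,FL,LLW}.

Let $b$ be the smallest power of $2$ with $b-1\ge4\beta/\rho$. Choose $m$ with $2^m\le N<2^{m+1}$, and let $K:=\lceil m/\log_2b\rceil$. For $i=1,\dots,K$, define
$$\ell_i:=2^mb^{1-i},\qquad\tau_i:=\frac{\ell_i}{8\rho},\qquad t_i:=\tau_1+\dots+\tau_i,\qquad\psi_i(v):=\frac14\operatorname{dist}(h(v),\ell_i\bZ).$$
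Each $\ell_i$ is an even integer. We put $t_0:=0$ and $T:=t_K$.

Let $\xi_1,\dots,\xi_K$ be independent symmetric signs, and let $\chi_i:=(1+\xi_i)/2$. For $t\in[t_{i-1},t_i]$, put
$$\sigma_v(t):=t+\chi_i\psi_i(v)\frac{t-t_{i-1}}{\tau_i}.$$
On this time interval, $H_v$ runs at the rate $\sigma_v'$. This rate lies in $[1,1+\rho]$, because $\psi_i\le\rho\tau_i$. A message sent from $v$ to $w$ at a time $t\in[t_{i-1},t_i)$ is delivered at the time $t'<t_i$ with $\sigma_w(t')=\sigma_v(t)+\frac12$ if there is such a time, and at time $t_i$ otherwise. For neighbors $v$ and $w$, we have $|\sigma_v-\sigma_w|\le\frac14$. Hence all delays lie in $[0,\frac34]$, and those of the first kind are at least $1/(4+4\rho)$. After time $T$, the execution is continued arbitrarily.

Now fix an ascending path. For an interval $I=[a,a+\ell_i)\subset[0,2^m)$ with $a\in\ell_i\bZ$, let
$$\Theta_I(t):=2L_{v_{a+\ell_i/2}}(t)-L_{v_a}(t)-L_{v_{a+\ell_i}}(t).$$
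Up to normalization, this is the Faber--Schauder coefficient belonging to $I$.

\begin{lemma}\label{bias lemma}
For every such interval, $\bE[\xi_i\Theta_I(T)\mid\xi_1,\dots,\xi_{i-1}]\ge\ell_i/16$.
\end{lemma}

\begin{proof}
Fix $\xi_1,\dots,\xi_{i-1}$. All messages sent before $t_{i-1}$ are delivered by time $t_{i-1}$. Let $L^\circ$ denote the logical clocks in the reference execution in which, from $t_{i-1}$ on, all hardware rates are $1$ and all new messages have delay $\frac12$.

We claim that, for $t\in[t_{i-1},t_i)$, each node $v$ has the same history at time $t$ of our execution as at time $\sigma_v(t)$ of the reference execution. The hardware times agree by construction. Moreover, a message sent by $v$ at reference time $s\ge t_{i-1}$ reaches $w$ at reference time $\sigma_w(t')$, where $t'<t_i$, precisely if $s=\sigma_v(t)$ for some $t$ with $\sigma_w(t')=\sigma_v(t)+\frac12$. This is our delivery rule, and it forces $t\le t'-1/(4+4\rho)$. So the claim follows by induction over time steps of length $1/(4+4\rho)$.

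Since logical clocks are continuous, we obtain
$$L_v(t_i)=L_v^\circ\big(t_i+\chi_i\psi_i(v)\big).$$
The function $\psi_i$ vanishes at $v_a$ and $v_{a+\ell_i}$ and equals $\ell_i/8$ at $v_{a+\ell_i/2}$. By the lower bound in \eqref{rate eq}, the value of $\Theta_I(t_i)$ for $\xi_i=1$ therefore exceeds its value for $\xi_i=-1$ by at least $\ell_i/4$. Whatever the later signs are, \eqref{rate eq} also gives
$$|\Theta_I(T)-\Theta_I(t_i)|\le2\beta(T-t_i)\le\frac{2\beta\ell_i}{8\rho(b-1)}\le\frac{\ell_i}{16}.$$
Thus the conditional expectation is at least $\frac12\cdot\frac{\ell_i}4-\frac{\ell_i}{16}=\frac{\ell_i}{16}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower thm}]
Let $J$ be uniform on $\{0,\dots,2^m-1\}$ and independent of $\xi=(\xi_1,\dots,\xi_K)$, and put
$$X:=L_{v_{J+1}}(T)-L_{v_J}(T).$$
As $2^m>N/2$, it is enough to bound $\|X\|_p$ from below. Let $I_i$ be the interval $[a,a+\ell_i)$ with $a\in\ell_i\bZ$ that contains $J$. Let $R_i=1$ if $J$ lies in the left half of $I_i$, and $R_i=-1$ otherwise. The conditional expectations $\bE[X\mid\xi,I_i]$ are the slopes mentioned above, and summing the increments over the two halves of $I_i$ gives
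$$\bE[XR_i\mid\xi,I_i]=\Theta_{I_i}(T)/\ell_i.$$
The signs $\eps_i:=\xi_iR_i$ are independent and symmetric, and $\eps_1,\dots,\eps_{i-1}$ are measurable with respect to $\cF_{i-1}:=\sigma(\xi_1,\dots,\xi_{i-1},I_i)$. By Lemma~\ref{bias lemma},
\begin{equation}\label{bias eq}
\bE[X\eps_i\mid\cF_{i-1}]\ge\tfrac1{16}.
\end{equation}

Let $W:=\eps_1+\dots+\eps_K$ and $Y:=\operatorname{sgn}(W)|W|^{p-1}$. The variable $Y$ is centered and is a nondecreasing function of each $\eps_i$. Its martingale decomposition is therefore
$$Y=\sum_{i=1}^KA_i\eps_i,\qquad\text{where}\quad A_i:=\bE[\eps_iY\mid\eps_1,\dots,\eps_{i-1}]\ge0.$$
H\"older's inequality and \eqref{bias eq} give
$$\|X\|_p\|W\|_p^{p-1}\ge\bE[XY]\ge\frac1{16}\sum_{i=1}^K\bE[A_i]=\frac1{16}\bE[WY]=\frac1{16}\|W\|_p^p.$$
Hence $\|X\|_p\ge\|W\|_p/16$.

Finally, let $j:=\lfloor\min\{p,K\}\rfloor$, and split the $K$ signs into $j$ blocks of length at least $K/(2j)$. By symmetry and the Paley--Zygmund inequality, each block sum is at least $\frac12\sqrt{K/(2j)}$ with probability at least $3/32$. So $\bP[W\ge\sqrt{Kj/8}\,]\ge(3/32)^j$, and $\|W\|_p\ge\frac3{32}\sqrt{Kj/8}$. Since $K\ge c\log N$, the proof is complete.
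\end{proof}

\begin{remark}
The rules for the rates and delays do not depend on the algorithm. By conditioning on the random bits, Theorem~\ref{lower thm} therefore extends to randomized algorithms and an oblivious adversary.
\end{remark}

\section{An algorithm based on the double obstacle problem}\label{algorithm section}

For the upper bounds, we may replace $\pi$ by its average with the uniform distribution, at the cost of a factor $2$. So we assume from now on that $\pi_{xx'}\ge n^{-2}$ for all edges. We orient each edge arbitrarily and write $\nabla g=g(x')-g(x)$ on the edge $xx'$.

Fix an even function $F\in C^2(\bR)$ with $F''>0$. For $g:V\to\bR$, define
$$\cE(g):=\sum_E\pi F(\nabla g)\qquad\text{and}\qquad\Delta g(x):=-\frac{\partial\cE}{\partial g(x)}=\sum_{x'\sim x}\pi_{xx'}F'\big(g(x')-g(x)\big).$$
Summation by parts gives $\sum_V\theta\,\Delta g=-\sum_E\pi\,\nabla\theta\,F'(\nabla g)$ for every $\theta:V\to\bR$.

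\begin{definition}
Let $f:V\to\bR$ and $r>0$. An \emph{$r$-relaxation} of $f$ is a minimizer of $\cE$ on $\{g:f-r\le g\le f+r\}$. A node $v$ is an \emph{$r$-valley} of $f$ if every $r$-relaxation $g$ satisfies $g(v)=f(v)+r$. It is an \emph{$r$-peak} of $f$ if it is an $r$-valley of $-f$.
\end{definition}

On a path, relaxations are the well-known taut strings; see, e.g.,~\cite{GO}. By strict convexity, any two $r$-relaxations of $f$ differ by a constant, so that $\Delta g$ depends only on $f$ and $r$. A function $g$ with $|g-f|\le r$ is an $r$-relaxation if and only if
\begin{equation}\label{KKT}
\Delta g\le0\ \text{ on }\{g<f+r\}\qquad\text{and}\qquad\Delta g\ge0\ \text{ on }\{g>f-r\}.
\end{equation}
In particular, $v$ is an $r$-valley if $\Delta g(v)>0$, and an $r$-peak if $\Delta g(v)<0$. We need the following standard comparison principle.

\begin{lemma}\label{comparison lemma}
\begin{enumerate}
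\item[\rm(a)] Let $g$ be an $r$-relaxation of $f$ and $g'$ an $r'$-relaxation of $f'$, where $f-r\le f'-r'$ and $f+r\le f'+r'$. Then $g\wedge g'$ is an $r$-relaxation of $f$, and $g\vee g'$ is an $r'$-relaxation of $f'$.
\item[\rm(b)] If $v$ is an $r$-valley of $f$, if $0<r'\le r$, and if $f'-f'(v)\ge f-f(v)$, then $v$ is an $r'$-valley of $f'$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each edge, $\nabla(g\wedge g')$ and $\nabla(g\vee g')$ lie between $\nabla g$ and $\nabla g'$ and have the same sum as these. Convexity gives $\cE(g\wedge g')+\cE(g\vee g')\le\cE(g)+\cE(g')$. Since $g\wedge g'$ and $g\vee g'$ are admissible for the two respective problems, (a) follows.

For (b), add a constant to $f'$ so that $f'(v)+r'=f(v)+r$. Then (a) applies to any relaxations $g$ and $g'$. It gives $(g\wedge g')(v)=f(v)+r$, and hence $g'(v)=f'(v)+r'$.
\end{proof}

We can now describe the algorithm. A \emph{tick} of $v$ is a time at which $H_v$ is an integer. Consecutive ticks are at most one time unit apart. Each node $v$ keeps a table $(\widetilde L_w)_{w\in V}$, which is initially zero. When it receives a table from a neighbor, it takes the entrywise maximum with its own. At each tick, it does the following.
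\begin{enumerate}
\item It sets $\widetilde L_v:=L_v$ and sends its table to all neighbors.
\item It forms the function $f_v(w):=(\widetilde L_w-\widetilde L_v)/(6\beta)$ and the sets
\begin{align*}
I_v^+&:=\{r>0:\text{$v$ is an $r$-valley of }f_v+d_v/2\},\\
I_v^-&:=\{r>0:\text{$v$ is an $r$-peak of }f_v-d_v/2\}.
\end{align*}
\item Until its next tick, it is \emph{fast}, meaning $L_v'=(1+\mu)H_v'$, if $I_v^-\subset I_v^+$. Otherwise it is \emph{slow}, meaning $L_v'=H_v'$.
\end{enumerate}
Clearly \eqref{rate eq} holds. By Lemma~\ref{comparison lemma}(b), the sets $I_v^\pm$ are (possibly empty) initial segments of $(0,\infty)$. Hence $I_v^+\subset I_v^-$ whenever $v$ is slow. In words, $v$ compares the deepest valley and the highest peak at which it might be situated, given what it knows.

For the analysis, we normalize the clocks as follows:
$$S_v(t):=\frac{L_v(t)-(1+\frac{\mu+\rho}2)t}{6\beta},\qquad\alpha:=\frac{\mu-\rho}{12\beta},\qquad\omega:=\frac{\beta-1}{6\beta}.$$
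Then, for almost all $t$,
\begin{equation}\label{speed eq}
S_v'-\alpha\ge\begin{cases}0&\text{if $v$ is fast,}\\-\omega&\text{if $v$ is slow,}\end{cases}
\qquad\qquad
S_v'+\alpha\le\begin{cases}\omega&\text{if $v$ is fast,}\\0&\text{if $v$ is slow.}\end{cases}
\end{equation}

\begin{lemma}\label{estimate lemma}
If $f_v$ is the function formed at the last tick of $v$ up to time $t$, then
$$|f_v-(S(t)-S_v(t))|\le d_v/2.$$
\end{lemma}

\begin{proof}
At a tick $s$ of $v$, its entry for $w$ satisfies
$$L_w\big((s-2d(v,w))^+\big)\le\widetilde L_w\le L_w(s).$$
This follows by induction on $d(v,w)$. Indeed, if $s\ge2$, then a neighbor of $v$ that is closer to $w$ has a tick in $[s-2,s-1)$, and the table it sends then arrives before time $s$. For $t\in[s,s+1]$ and $w\ne v$, we conclude that $0\le L_w(t)-\widetilde L_w\le3\beta d(v,w)$ and $0\le L_v(t)-L_v(s)\le\beta$. The claim follows, and it is trivial for $w=v$.
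\end{proof}

The next definition measures the valleys that can be mistaken for peaks.

\begin{definition}
Let $g$ be an $r$-relaxation of $f$. We put
$$Z_r(f):=\{x\in V:\Delta g(x)>0\text{ and $x$ is an $r$-peak of }f-d_x\},\qquad\nu_r(f):=\sum_{x\in Z_r(f)}\Delta g(x).$$
\end{definition}

\begin{proposition}\label{energy prop}
Fix an execution, $T\ge0$, and $r_0>0$. For $t\in[0,T]$, let $r(t):=r_0+\alpha(T-t)$, and let $\Phi(t)$ be the energy of an $r(t)$-relaxation of $S(t)$. Then $\Phi$ is Lipschitz, $\Phi(0)=F(0)$, and
$$\Phi'(t)\le\omega\big(\nu_{r(t)}(S(t))+\nu_{r(t)}(-S(t))\big)\qquad\text{for almost all $t$.}$$
\end{proposition}

\begin{proof}
We have $\Phi(t)=\min_{\|z\|_\infty\le1}\cE(S(t)+r(t)z)$, which shows that $\Phi$ is Lipschitz. Also $\Phi(0)=F(0)$, because $S(0)=0$. Let $t\in(0,T)$ be a time at which $\Phi$ and $S$ are differentiable and \eqref{speed eq} holds. Write $r=r(t)$ and $S=S(t)$, and let $g=S+rz$ be an $r$-relaxation. The function $s\mapsto\cE(S(s)+r(s)z)-\Phi(s)$ is nonnegative and vanishes at $t$. Therefore
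\begin{equation}\label{envelope eq}
\Phi'(t)=-\sum_{v\in V}\Delta g(v)\big(S_v'(t)-\alpha z(v)\big).
\end{equation}

Suppose that $\Delta g(v)>0$, so that $z(v)=1$. By \eqref{speed eq}, the contribution of $v$ to \eqref{envelope eq} is nonpositive if $v$ is fast, and at most $\omega\Delta g(v)$ if $v$ is slow. We show that $v\in Z_r(S)$ in the second case. Since $v$ is an $r$-valley of $S$, Lemmas~\ref{estimate lemma} and~\ref{comparison lemma}(b) give $r\in I_v^+$. As $v$ is slow, we also have $r\in I_v^-$. Now $f_v-d_v/2\ge S-S_v-d_v$, with equality at $v$. Applying Lemma~\ref{comparison lemma}(b) to the negatives of these functions, we find that $v$ is an $r$-peak of $S-d_v$, as claimed.

The case $\Delta g(v)<0$ is symmetric. The contribution of $v$ is nonpositive if $v$ is slow. If $v$ is fast, it is at most $\omega|\Delta g(v)|$, and $r\in I_v^-\subset I_v^+$ implies that $v\in Z_r(-S)$.
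\end{proof}

It remains to estimate $\nu_r(f)$ for an arbitrary function $f$, which is a problem without any dynamics. We will do so with test functions, in the manner of Caccioppoli's inequality. The following lemma is the starting point.

\begin{lemma}\label{test lemma}
Let $g$ be an $r$-relaxation of $f$ and $Z:=Z_r(f)$. For $a\in V$, let $g_a$ be an $r$-relaxation of $f-d_a$, and put $u_a:=g-g_a$.
\begin{enumerate}
\item[\rm(a)] If $r>D/2$, then $Z$ is empty.
\item[\rm(b)] We have $u_a\le2r+d_a$ on $V$ and $u_a\ge2r-d_a$ on $Z$.
\item[\rm(c)] If $\theta:V\to[0,\infty)$ vanishes outside $\{u_a>d_a\}$, then
$$\sum_{x\in Z}\theta(x)\Delta g(x)\le-\sum_E\pi\,\nabla\theta\,\big(F'(\nabla g)-F'(\nabla g_a)\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in Z$. Then $g(x)=f(x)+r$, while every $r$-relaxation of $f-d_x$ takes the value $f(x)-r$ at $x$. Both $f-D$ and $f-d_a-d(a,x)$ lie below $f-d_x$. By Lemma~\ref{comparison lemma}(a), the functions $(g-D)\vee g_x$ and $(g_a-d(a,x))\vee g_x$ are therefore $r$-relaxations of $f-d_x$. Evaluating them at $x$ gives $2r\le D$ and $g_a(x)\le f(x)-r+d(a,x)$. This proves (a) and the second part of (b). The first part of (b) follows from $g\le f+r$ and $g_a\ge f-d_a-r$.

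On $\{u_a>d_a\}$, we have $g>g_a+d_a\ge f-r$ and $g_a<g-d_a\le f-d_a+r$. So \eqref{KKT} gives $\Delta g\ge0\ge\Delta g_a$ on this set. Hence $\sum_Z\theta\,\Delta g\le\sum_V\theta\,(\Delta g-\Delta g_a)$, and (c) follows from summation by parts.
\end{proof}

\section{The upper bound for arbitrary graphs}\label{general section}

In this section, $F(z)=z^2/2$. We measure the volume growth around $x$ at scale $r$ by
$$\Gamma_r(x):=\log\frac{|B(x,6r)|}{|B(x,r/12)|}.$$
Such quantities sum to $O(\log n)$ over all scales, a fact that is familiar from the theory of metric embeddings~\cite{FRT}. To exploit it, we need a bound that is linear in $\Gamma_r$.

\begin{proposition}\label{growth prop}
For all $f:V\to\bR$ and $r>0$,
$$\nu_r(f)\le\frac{5000}r\sum_{xx'\in E}\pi_{xx'}\big(2+\Gamma_r(x)+\Gamma_r(x')\big).$$
\end{proposition}

Adding the estimates of Lemma~\ref{test lemma}(c) over a net of centers $a$ would lose a factor exponential in $\Gamma_r$. We therefore couple the test functions, using the usual device of replacing a maximum by an $\ell_q$-norm with logarithmic $q$. For $q\ge2$, let $q':=q/(q-1)$, and for a finite-dimensional vector $y$ define
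$$\mathcal J(y)_a:=\|y^+\|_q^{2-q}(y_a^+)^{q-1},$$
with $\mathcal J(y)=0$ if $y^+=0$. Then $\|\mathcal J(y)\|_{q'}=\|y^+\|_q$, and
\begin{equation}\label{monotone eq}
\langle\mathcal J(y)-\mathcal J(\tilde y),y-\tilde y\rangle\ge\langle\mathcal J(y)-\mathcal J(\tilde y),y^+-\tilde y^+\rangle\ge\frac1{q-1}\|\mathcal J(y)-\mathcal J(\tilde y)\|_{q'}^2.
\end{equation}
The first inequality holds because $\mathcal J(y)$ is nonnegative and orthogonal to $y^-$. For the second one, we use the inequality of Ball, Carlen, and Lieb~\cite{BCL},
$$\tfrac12\big(\|\theta+\eta\|_{q'}^2+\|\theta-\eta\|_{q'}^2\big)\ge\|\theta\|_{q'}^2+(q'-1)\|\eta\|_{q'}^2.$$
It says that $\frac12\|\cdot\|_{q'}^2$ is strongly convex with constant $q'-1=1/(q-1)$, and the gradient of this function at $\mathcal J(y)$ is $y^+$.

\begin{proof}[Proof of Proposition~\ref{growth prop}]
We use the notation of Lemma~\ref{test lemma}. Let
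$$\gamma(x):=\log\frac{|B(x,5r)|}{|B(x,r/6)|},$$
and partition $Z$ into the sets $Z^q:=\{x\in Z:q/2\le1+\gamma(x)<q\}$ for $q=2,4,8,\dots$. Fix $q$ such that $Z^q$ is nonempty. Let $A$ be a maximal subset of $Z^q$ whose points have mutual distances greater than $r/3$. For $a\in A$, put
$$y_a:=u_a-2d_a-24\,d_{Z^q},$$
and let $\theta(x):=\mathcal J\big((y_a(x))_{a\in A}\big)$. If $\theta_a(x)>0$, then $y_a(x)>0$, and Lemma~\ref{test lemma}(b) shows that
\begin{equation}\label{support eq}
u_a(x)>d_a(x),\qquad d(a,x)<2r,\qquad d_{Z^q}(x)<r/12.
\end{equation}

Each $x\in Z^q$ is within distance $r/3$ of some $a\in A$, and then $y_a(x)\ge2r-3d(a,x)\ge r$. Hence $\sum_a\theta_a(x)\ge\|\theta(x)\|_{q'}\ge r$ on $Z^q$. By \eqref{support eq}, we may apply Lemma~\ref{test lemma}(c) to each $\theta_a$. Summing over $a\in A$ gives
\begin{equation}\label{sum eq}
r\sum_{x\in Z^q}\Delta g(x)\le-\sum_E\pi\,\langle\nabla\theta,\nabla u\rangle,\qquad\text{where }u:=(u_a)_{a\in A}.
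\end{equation}

Next we count the nonzero coordinates of $\theta(x)$. The corresponding balls $B(a,r/6)$ are disjoint. If $B(a_0,r/6)$ has the least cardinality among them, then by \eqref{support eq} they all lie in $B(a_0,5r)$. So their number is at most $\ee^{\gamma(a_0)}\le\ee^{q-1}$. On any edge, $\nabla\theta$ thus has at most $2\ee^{q-1}\le\ee^q$ nonzero coordinates, and H\"older's inequality gives $\|\nabla\theta\|_1\le\ee\|\nabla\theta\|_{q'}$. Since $|\nabla(u_a-y_a)|\le26$, it follows from \eqref{monotone eq} that, on every edge,
\begin{equation}\label{edge eq}
-\langle\nabla\theta,\nabla u\rangle\le-\frac{\|\nabla\theta\|_{q'}^2}{q-1}+26\,\ee\,\|\nabla\theta\|_{q'}\le169\,\ee^2q.
\end{equation}

An edge contributes to \eqref{sum eq} only if $\theta(x)\ne0$ at one of its endpoints $x$. By \eqref{support eq}, there is then some $z\in Z^q$ with $d(x,z)<r/12$. We have $B(z,5r)\subset B(x,6r)$ and $B(z,r/6)\supset B(x,r/12)$, and so
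$$q\le2(1+\gamma(z))\le2(1+\Gamma_r(x)).$$
The powers of two $q$ satisfying this inequality have sum at most $4(1+\Gamma_r(x))$. We now insert \eqref{edge eq} into \eqref{sum eq} and sum over $q$. As $4\cdot169\,\ee^2<5000$, this gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main thm}]
We run the algorithm of Section~\ref{algorithm section} with $F(z)=z^2/2$. Fix an execution and a time $T$. The nondecreasing function $r\mapsto\log|B(x,r)|$ vanishes for $r<1$ and equals $\log n$ for $r\ge D$. Hence
$$\int_0^\infty\Gamma_r(x)\,\frac{dr}r=\log72\cdot\log n\qquad\text{for every $x\in V$.}$$
Apply Proposition~\ref{energy prop} with $r_0=1$ and substitute $r=r(t)$. Lemma~\ref{test lemma}(a) and Proposition~\ref{growth prop} give
$$\Phi(T)\le\frac{10^4\omega}\alpha\int_1^D\sum_{xx'\in E}\pi_{xx'}\big(2+\Gamma_r(x)+\Gamma_r(x')\big)\frac{dr}r\le\frac{2\cdot10^5\,\omega}\alpha\log n.$$
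A $1$-relaxation $g$ of $S(T)$ satisfies $|\nabla S(T)|\le|\nabla g|+2$. Therefore
$$\cL_2(T)\le6\beta\big(2+\sqrt{2\Phi(T)}\big)\le C\sqrt{\log n}.$$
If $2\rho\le\mu\le1$, then $\beta\le3$ and $\omega/\alpha=2(\beta-1)/(\mu-\rho)\le8$, so that $C$ is absolute.

For the second assertion, take $r_0=D$ instead. Then $\Phi'\le0$ by Lemma~\ref{test lemma}(a), and so $\Phi(T)=0$. Thus $S(T)$ is within distance $D$ of a constant, which gives $|L_v(T)-L_w(T)|\le12\beta D$ for all $v$ and $w$.
\end{proof}

\section{Higher moments under a covering condition}\label{moments section}

We now take $F(z)=\cosh(\lambda z)$, where $0<\lambda\le1$. The covering condition allows us to treat the centers $a$ separately.

\begin{proposition}\label{cover prop}
If $G$ has covering constant $M$, then there is a constant $C_M$, depending only on $M$, such that every $r$-relaxation $g$ of a function $f$ satisfies
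$$\nu_r(f)\le\frac{C_M\lambda^2}r\,\cE(g).$$
\end{proposition}

\begin{proof}
Take a cover as in Definition~\ref{cover def}. For a nonempty member $U$ of this cover, choose $a\in U$ and put
$$\varphi:=2d_a+2Md_U\qquad\text{and}\qquad\theta:=(u_a-\varphi)^+.$$
By Lemma~\ref{test lemma}(b), we have $\theta\ge r$ on $Z\cap U$, and $\theta$ vanishes outside $\{u_a>d_a\}\cap\{d_U<r/M\}$. Moreover, $|\nabla\varphi|\le\kappa:=2M+2$.

On each edge, $\nabla\theta=\vartheta(\nabla u_a-\nabla\varphi)$ for some $\vartheta\in[0,1]$. By the mean value theorem,
$$-\nabla\theta\,\big(F'(\nabla g)-F'(\nabla g_a)\big)=\vartheta F''(\zeta)\,\nabla u_a\,(\nabla\varphi-\nabla u_a)$$
for some $\zeta$ between $\nabla g$ and $\nabla g_a$. This expression can be positive only if $|\nabla u_a|\le\kappa$. In that case $|\zeta-\nabla g|\le\kappa$, and the expression is at most $\kappa^2\ee^\kappa\lambda^2F(\nabla g)$. For each edge, there are at most $2M$ sets $U$ for which $\nabla\theta\ne0$. Summing Lemma~\ref{test lemma}(c) over $U$ gives the claim with $C_M=2M\kappa^2\ee^\kappa$.
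\end{proof}

\begin{proof}[Proof of Theorem~\ref{moment thm}]
We run the algorithm with $F(z)=\cosh(\lambda z)$ and apply Proposition~\ref{energy prop} with $r_0=1$. By Proposition~\ref{cover prop} and Lemma~\ref{test lemma}(a), we have $\Phi'\le2\omega C_M\lambda^2\Phi/r$ while $r(t)\le D$, and $\Phi'\le0$ otherwise. Since $\Phi(0)=1$, Gronwall's lemma gives $\Phi(T)\le\exp(C_1\lambda^2\Lambda)$, where $C_1:=2\omega C_M/\alpha$. Using again that $|\nabla S(T)|\le|\nabla g|+2$ for a $1$-relaxation $g$, we get
\begin{equation}\label{exp eq}
\sum_E\pi\cosh\big(\lambda\nabla S(T)\big)\le\exp(2+C_1\lambda^2\Lambda).
\end{equation}

(a) Take $\lambda=\sqrt{p/\Lambda}$. Since $|z|^p\le2(p/\lambda)^p\cosh(\lambda z)$, it follows from \eqref{exp eq} that
$$\cL_p(T)\le12\beta\,\ee^{2+C_1}\sqrt{p\Lambda}.$$

(b) Take $\lambda=1$. Each weight is at least $n^{-2}$, so \eqref{exp eq} gives $|\nabla S(T)|\le\log(2n^2)+2+C_1\Lambda$ on every edge.

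(c) The function $F'$ is odd and strictly increasing, so $F'(z)+F'(z')$ has the sign of $z+z'$. On a path with uniform weights, the sign of $\Delta g(x)$ therefore does not depend on $F$. By \eqref{KKT}, neither do the relaxations, and hence neither does the algorithm. Thus one algorithm satisfies \eqref{exp eq} for all $\lambda\in(0,1]$.
\end{proof}

\end{document}
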